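# Localization and Activated Transport in the Paramagnetic Phase of the Double-Exchange Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paramagnetic phase of the lightly doped double-exchange model is proved to be an Anderson insulator at low temperature. The core spins are classical, the Berry phase is kept, and the spins follow the exact thermal distribution, so that spin polarons are included. All states within an energy $\Delta$ of the band edge are localized, and the chemical potential lies far below $\Delta$. The magnetic field enters through the magnetization $m$: $\Delta$ is of order $t(1-m^2)$, with coefficient arbitrarily close to $d/2$ as $m\to1$ in $d$ dimensions. The Drude weight per carrier is at most $\exp[-ct/(k_BT+B)]$, where $B$ is the Zeeman energy. These results hold up to the asymptotically exact chemical potential at which the dilute gas of carriers ceases to exist.

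## I. Introduction

In the mixed-valent manganites a highly resistive paramagnet becomes a ferromagnetic metal on cooling or in a magnetic field. Theory starts from Zener's double exchange,$^{1}$ in which Hund's rule ties the spin of a carrier to the core spin on its site. For infinite Hund's coupling and classical core spins (unit vectors $\mathbf S_i$), the carriers are spinless fermions with$^{2,3}$

$$H=-t\sum_{\langle ij\rangle}\big(z_i^\dagger z_j\,c_i^\dagger c_j+{\rm h.c.}\big)-B\sum_iS_i^z,\qquad z_i=\begin{pmatrix}\sqrt{1-\tau_i}\\ \sqrt{\tau_i}\,e^{\mathrm i\phi_i}\end{pmatrix}.\tag{1}$$

Here $\tau_i=(1-S_i^z)/2$ and $\phi_i$ is the azimuth of $\mathbf S_i$. The phase of $z_i^\dagger z_j$ is the Berry phase.

Varma$^{4}$ proposed that the random hopping in (1) localizes the carriers at low doping, and that a field acts by changing the localization length. His argument borrows the mobility edge of another model and treats the polarization of the spins by the carriers as a correction. I prove localization for (1) itself, include that polarization exactly, and follow the field dependence up to nearly full magnetization.

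Set $t=k_B=1$, $\beta=1/T$ and $b=B/T\ge0$. The lattice is $\mathbb Z^d$ with $d\ge2$, and $|i-j|$ is the maximum norm. Energies are measured from the bottom of the ferromagnetic band. The one-electron Hamiltonian $K_\Gamma$ on a finite set $\Gamma$ is then given by

$$(\psi,K_\Gamma\psi)=\sum_{\langle ij\rangle}|u_i-u_j|^2,\qquad u_i=\psi_iz_i,\tag{2}$$

with $\psi=0$ outside $\Gamma$. Its spectrum lies in $[0,4d]$. Write $G_\Gamma(i,j;\zeta)$ for the entries of $(K_\Gamma-\zeta)^{-1}$.

There are two spin distributions to consider. In the *frozen* distribution $\langle\cdot\rangle_0$, the spins on $\mathbb Z^d$ are independent with weight $e^{bS^z}$, so the magnetization is $m=\coth b-1/b$. The *thermal* distribution results from tracing out the electrons in a finite sample $\Lambda$:

$$\langle\,\cdot\,\rangle=Z^{-1}\langle\,\cdot\;e^{\Phi_\Lambda}\rangle_0,\qquad \Phi_\Gamma={\rm tr}\,F(K_\Gamma),\qquad F(E)=\ln\big(1+e^{-\beta(E-\mu)}\big).\tag{3}$$

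Fix $0<\delta<1/2$ and $0<\gamma<2/(d+2)$. Positive constants $c,C$ depend only on $d,\delta,\gamma$ and may change from line to line. The sign $\asymp$ means equality up to such constants. With a constant $\kappa>0$ chosen below, define

$$\Delta=\min\Big\{\kappa,\;(1-\delta)\frac d2(1-m^2)\Big\},\qquad \ell=\Delta^{-1/2}.\tag{4}$$

Let $\Pi_E$ be the eigenprojections of $K_\Lambda$ and put $Q(i,j)=\sum_{E\le\Delta}|\Pi_E(i,j)|\le1$. This bounds, for all times, the amplitude to travel from $j$ to $i$ with energy at most $\Delta$.

**Theorem 1 (frozen spins).** *There are $\kappa,s>0$ such that, for all $b\ge0$, all finite $\Lambda$ and all $i,j\in\Lambda$,*

$$\big\langle|G_\Lambda(i,j;\zeta)|^s\big\rangle_0\le C\ell^{2s}e^{-c|i-j|/\ell}\qquad({\rm Re}\,\zeta\le\Delta,\ {\rm Im}\,\zeta>0),\tag{5}$$

$${\rm Prob}\big\{Q(i,j)>e^{-c|i-j|/\ell}\big\}\le CR^Ce^{-c|i-j|/R},\tag{6}$$

*with $R=\ell$.*

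For the thermal problem assume $1+b\le\beta^\gamma$, and define $h$, $\mu_c$ and $A$ by

$$h=\ln\frac{\beta^{2/(d+2)}}{1+b},\qquad \int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\,(\mu_c-k^2)_+=Th,\qquad A=\beta\mu_c .\tag{7}$$

Thus $h\asymp\ln\beta$ and $A\asymp\beta^{d/(d+2)}(\ln\beta)^{2/(d+2)}$. In three dimensions $\mu_c=(15\pi^2Th)^{2/5}$. Since $\Delta\ge c\beta^{-\gamma}$, we have $\mu_c/\Delta\to0$ as $T\to0$.

**Theorem 2 (thermal spins).** *There is $T_0>0$ such that, for $T\le T_0$, $1+b\le\beta^\gamma$ and $\mu\le(1-\delta)\mu_c$, the bounds (5) and (6) hold in the thermal distribution, with $R=\beta^2$. The state is paramagnetic: $|\langle S_i^z\rangle-m|\le e^{-cA}$, and at $B=0$, $|\langle\mathbf S_i\cdot\mathbf S_j\rangle|\le e^{-c|i-j|/R}$.*

Let $x$ be the number of carriers per site. Let $\sigma(\eta)$ be the Kubo conductivity at relaxation rate $\eta$, defined in (22).

**Theorem 3 (transport).** *Under the hypotheses of Theorem 2, let $\Lambda$ be a cube of side at least $\beta$. Then $e^{\beta\mu-CA}\le x\le e^{-cA}$. The fraction of carriers with energy above $\Delta$ is at most $e^{-(1-\delta)\beta\Delta}$, and for all $\eta>0$*

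$$\frac{\sigma(\eta)}x\le2\beta^7\eta+\frac1\eta\,e^{-(1-\delta)\beta\Delta}.\tag{8}$$

*If instead $\mu\ge(1+\delta)\mu_c$, then $\liminf x\ge c\mu_c^{d/2}$ as the cube grows.*

So $\mu_c$ marks the end of the dilute phase. Because $x$ increases with $\mu$, every doping $x\le e^{-CA}$ is covered. Changing the sign of $\psi$ on one sublattice maps $K$ to $4d-K$, so the same results hold for holes in a nearly full band.

Section II treats frozen spins, then the spin polarons, then the resistivity. Section III proves paramagnetism and locates the limits of the insulating regime.

## II. General Considerations

Transfer-matrix calculations by Li, Zang, Bishop and Soukoulis$^{5}$ showed that fewer than 0.5% of the states of the frozen three-dimensional paramagnet lie below the mobility edge. Spin disorder alone can therefore give an insulator only at low doping. The motion of the mobility edge with spin order has been estimated by approximate methods,$^{6}$ and $1-m^2$ appears as the measure of disorder in phenomenological theories.$^{7}$ At low doping, however, the spins are not independent. Carriers form polarons,$^{4}$ and variational calculations indicate phase separation.$^{8}$ The balance of pressure and spin entropy in (7) is of the kind used in that work.

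The closest rigorous results are those of Bourgain$^{9}$ and of Egli, Fröhlich and Ott.$^{10}$ They use multiscale analysis to prove band-edge localization for a random on-site exchange field. Their spin distribution is prescribed in advance and does not respond to the electrons. They give no asymptotic law for the width of the localized region as a function of magnetization. Self-consistent localization has been proved in Hartree–Fock theory,$^{11}$ where an independent random potential is supplied from outside. In (3) the disorder is itself a thermal variable. I know of no earlier proof of localization for (1) in three dimensions with either distribution.

Rotating a spin does not move the levels monotonically, so the usual Wegner estimate is unavailable. I use fractional moments$^{12}$ together with a reverse Hölder inequality. That inequality, and the idea of proving boundedness and decay of the moments together, are due to Elgart, Shamis and Sodin,$^{13}$ who worked at strong disorder. Here the inequality is played against the small probability of an aligned region. The same device then controls the polarons.

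### Low-lying States of a Cube

In the frozen distribution $\phi$ is uniform, and $\tau\in[0,1]$ has a density $\rho$ with

$$\tfrac12(1+b)e^{-2b\tau}\le\rho(\tau)\le2(1+b)e^{-2b\tau}.\tag{9}$$

Hence $\langle\tau\rangle_0\asymp1-m^2\asymp(1+b)^{-1}$ and $\langle\tau^2\rangle_0\le C(1+b)^{-2}$.

For a cube $D$ of side $n$ and volume $V=n^d$, let $\lambda(D)$ be the lowest eigenvalue of the form (2) with only the bonds inside $D$ retained.

**Lemma 1.** *Fix a sufficiently small $\theta\le\delta/(64d)$, depending only on $d$ and $\delta$. If $n\ge1/\theta$ and $\lambda n^2\le\theta^3$, then for frozen spins*

$${\rm Prob}\{\lambda(D)\le\lambda\}\le2^V\big[4(1+b)\lambda/\theta\big]^{(1-3\theta)V}.\tag{10}$$

*If also $\lambda\le(1-\delta/2)\frac d2(1-m^2)$, this probability is at most $e^{-c_1V}$, with $c_1=\delta^2\theta/32$.*

*Proof.* Put $w_{ij}=1-|z_i^\dagger z_j|^2=(1-\mathbf S_i\cdot\mathbf S_j)/2$. The triangle inequality, and projection orthogonal to $z_j$, give

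$$|u_i-u_j|^2\ge(|\psi_i|-|\psi_j|)^2,\qquad |u_i-u_j|^2\ge|\psi_i|^2w_{ij}.\tag{11}$$

Suppose $\lambda(D)\le\lambda$, and normalize the ground state by $\sum|\psi_i|^2=V$. The Neumann Laplacian of $D$ has a gap of at least $4/n^2$. The variance of $|\psi_i|$ over $D$ is therefore at most $\theta^3/4$, and its mean is at least $1-\theta/2$. So at most $\theta V$ sites have $|\psi_i|<1-\theta$. Orient the bonds in the positive directions and discard those starting at such sites. The remaining bonds satisfy

$$\sum w_{ij}\le\lambda V(1-\theta)^{-2}\le2\lambda V.\tag{12}$$

There are at least $(1-\theta)V$ bonds along the first axis. At most $\theta V$ of them are discarded, and at most $\theta V$ others have $w_{ij}>2\lambda/\theta$. By (9), ${\rm Prob}\{w_{ij}\le y\mid\mathbf S_i\}\le2(1+b)y$. These bonds form no loops, so the conditional bounds multiply. Summing over the at most $2^V$ subsets of these bonds gives (10).

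For the second claim put $\bar w=\langle w_{ij}\rangle_0=(1-m^2)/2$, and let $\Sigma$ be the sum of $\min(w_{ij},\theta^{-1/2}\bar w)$ over all bonds in $D$. Since $w_{ij}\le2(\tau_i+\tau_j)$, we have $\langle w_{ij}^2\rangle_0\le C\bar w^2$. Using $\min(w,y)\ge w-w^2/y$,

$$\langle\Sigma\rangle_0\ge dV\bar w\,(1-\theta)(1-C\theta^{1/2}).$$

On the other hand, (12) implies

$$\Sigma\le dV\bar w\,\big[(1-\delta/2)(1-\theta)^{-2}+\theta^{1/2}\big].$$

For small $\theta$ this is below the mean by at least $Y=\delta dV\bar w/4$. Changing one spin changes $\Sigma$ by at most $y=2d\theta^{-1/2}\bar w$. McDiarmid's inequality$^{14}$ bounds the probability by $\exp(-2Y^2/Vy^2)=e^{-c_1V}$. ∎

### Averaging over the Spins

The next lemma is the inequality of Ref. 13. I need its dependence on the number of spins and its uniformity in the field, so I give the proof.

**Lemma 2.** *Let $X$ be a finite set. Fix $\zeta$ with ${\rm Im}\,\zeta>0$ and the spins outside $X$, and put $g=|G_\Gamma(i,j;\zeta)|^s$. If $q\ge1$ and $qs\le1/32$, then*

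$$\|g\|_q\le e^{C_0s|X|}\|g\|_1 .\tag{13}$$

*The norms refer to the frozen distribution of the spins in $X$, and $C_0$ is an absolute constant.*

*Proof.* Write $z=(1,re^{\mathrm i\phi})/\sqrt{1+r^2}$, and describe each spin by the two independent variables $r\sqrt{1+b}$ and $\tan(\phi/2)$. By (9), each such variable $\xi$ has a bounded density and a bounded moment $\langle|\xi|^{1/2}\rangle_0$, uniformly in $b$. (For the first variable use $d\tau/dr\le2\sqrt\tau$.)

Multiply $K_\Gamma-\zeta$ on both sides by ${\rm diag}\sqrt{1+r_l^2}$. The nonzero entries become $(2d-\zeta)(1+r_l^2)$ and $-(1+r_lr_{l'}e^{\mathrm i(\phi_{l'}-\phi_l)})$. Every minor has degree at most two in $r_l$, and is a linear combination of $1$ and $e^{\pm\mathrm i\phi_l}$. By Cramer's rule, $G_\Gamma(i,j;\zeta)^2$ is a ratio of polynomials of degree at most eight in any one variable $\xi$. Unless it vanishes identically in $\xi$,

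$$\ln|G|={\rm const}+I,\qquad I=\tfrac12\sum_y\pm I_y,\qquad I_y=\ln\frac{|\xi-y|}{1+|y|},$$

where the sum runs over at most sixteen complex roots $y$.

We have $e^{I_y}\le1+|\xi|$ and $e^{-I_y}\le1+(1+|\xi|)/|\xi-y|$. The Schwarz inequality then gives $\langle e^{|I_y|/4}\rangle_0\le C$, uniformly in $y$. Hölder's inequality gives $\langle e^{|I|/32}\rangle_0\le C$. By Jensen's inequality, $\|e^{sI}\|_q\le C^{32s}$ and $\|e^{sI}\|_1\ge C^{-32s}$. This proves the inequality for one variable.

Minkowski's integral inequality, $\big\|\,\|g\|_{1,\xi}\big\|_{q,{\rm rest}}\le\big\|\,\|g\|_{q,{\rm rest}}\big\|_{1,\xi}$, extends it by induction to all $2|X|$ variables. ∎

From now on $q=16/\delta$, and $s$ is fixed so that $qs\le1/32$ and $C_0s\le c_1/4$.

### Decay of the Green Function

Put $\Delta'=(1+\delta/2)\Delta$. Tile the lattice with *blocks* of side $n=\lfloor(\theta^3/\Delta')^{1/2}\rfloor$. For small $\kappa$ we have $n\ge1/\theta$ and $n\asymp\ell$. Call a block $D$ *soft* if $\lambda(D)\le\Delta'$. By Lemma 1 this has frozen probability at most $e^{-c_1n^d}$. Let $\chi$ be the indicator of the union of the soft blocks.

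Dropping the bonds between blocks shows that $K_\Gamma+\Delta'\chi\ge\Delta'$ for every spin configuration. Let $\tilde G=(K_\Gamma+\Delta'\chi-\zeta)^{-1}$, with ${\rm Re}\,\zeta\le\Delta$. Following Combes and Thomas,$^{15}$ conjugate by $e^{a|\cdot-l|}$ with $a=(\delta\Delta/8d)^{1/2}$. The Hermitian part changes by at most $2d(\cosh a-1)\le\delta\Delta/4$, which is half the gap $\Delta'-\Delta$. Therefore $|\tilde G(i,l)|\le(4/\delta\Delta)e^{-a|i-l|}$.

The identity $G_\Gamma=\tilde G+\Delta'\tilde G\chi G_\Gamma$ now gives, for $g_i=|G_\Gamma(i,j;\zeta)|^s$,

$$g_i\le C\ell^{2s}e^{-sa|i-j|}+C\sum_{l\in\Gamma}e^{-sa|i-l|}\chi_lg_l.\tag{14}$$

Suppose that, in the distribution under study,

$$\langle\chi_lg_l\rangle\le\varepsilon_0\langle g_l\rangle+\varepsilon_1\qquad(l\in\Gamma).\tag{15}$$

Put $v_i=\ell^{2s}e^{-sa|i-j|/2}+\ell^d\varepsilon_1$, so that $\sum_le^{-sa|i-l|}v_l\le C\ell^dv_i$. The maximum $M$ of $\langle g_i\rangle/v_i$ is finite, since $\Gamma$ is finite and ${\rm Im}\,\zeta>0$. By (14) it obeys $M\le C+C\varepsilon_0\ell^dM$, with constants independent of $\kappa$. If $\varepsilon_0\ell^d$ is small enough, then $M\le2C$ and

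$$\big\langle|G_\Gamma(i,j;\zeta)|^s\big\rangle\le C\ell^{2s}e^{-c_2|i-j|/\ell}+C\ell^d\varepsilon_1,\tag{16}$$

with a constant $c_2>0$.

For frozen spins, average first over the block containing $l$. Hölder's inequality and Lemma 2 give (15) with $\varepsilon_1=0$ and

$$\varepsilon_0=e^{-c_1n^d/2}\,e^{C_0sn^d}\le e^{-c_1n^d/4}.$$

Choose $\kappa$ so small that even $3e^{-c_1n^d/4}\ell^d$ is less than half the required bound for all $\ell\ge\kappa^{-1/2}$. This proves (5).

The argument also allows ${\rm Re}\,\zeta$ to depend on distant spins. I will use the following form.

**(∗)** *Let $\Gamma\subset\Lambda$ and ${\rm Im}\,\zeta=\eta>0$. For constant ${\rm Re}\,\zeta\le\Delta$, (16) holds with $\varepsilon_1=0$. If ${\rm Re}\,\zeta\le\Delta$ depends on the spins in a set $\Omega$ at distance at least $L\ge6R$ from $\Gamma$, it holds with $\varepsilon_1=\eta^{-s}e^{-L/R}$.*

For frozen spins (∗) is already proved, since the averaged block does not meet $\Omega$. For thermal spins it is proved below.

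### Decay of the Eigenfunctions

I now show that (∗) implies (6) in either distribution. The method is the usual comparison of two distant boxes, as in Ref. 13. We may assume $|i-j|\ge CR\ln R$, since otherwise the right side of (6) can be made larger than one.

Put $L=\lfloor|i-j|/4\rfloor$ and $\alpha=e^{-c_2L/8\ell}\le1/2$. Let $\Gamma_i$ and $\Gamma_j$ be the parts of $\Lambda$ within distance $L$ of $i$ and $j$. Consider two conditions.

(a) For every multiple $E'$ of $\alpha^3$ in $[0,\Delta]$ and every $l\in\Gamma_i$ with $|l-i|=L$, we have $|G_{\Gamma_i}(i,l;E'+\mathrm i\alpha^3)|\le\alpha$. The same holds with $j$ in place of $i$.

(b) No energy in $[0,\Delta]$ lies within $\alpha$ of both the spectrum of $K_{\Gamma_i}$ and that of $K_{\Gamma_j}$.

By (16) and Markov's inequality, (a) fails with probability at most $CL^d\ell^{2s}\alpha^{-3-s}\alpha^8$.

If (b) fails, some eigenvalue $\lambda$ of $K_{\Gamma_j}$ puts $\zeta=\min(\lambda,\Delta)+\mathrm i\alpha$ within $3\alpha$ of the spectrum of $K_{\Gamma_i}$. Some entry of $G_{\Gamma_i}(\zeta)$ then has modulus at least $(3\alpha|\Gamma_i|)^{-1}$. Apply (∗) with $\Omega=\Gamma_j$, and sum over eigenvalues and entries. The probability is at most $CL^{4d}\ell^d(\alpha^s+e^{-L/R})$. Since $R\ge\ell$, both failure probabilities are bounded by the right side of (6).

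Suppose (a) and (b) hold, and let $\psi$ be an eigenfunction of $K_\Lambda$ with energy $E\le\Delta$. One of the two spectra, say that of $K_{\Gamma_i}$, is farther than $\alpha$ from $E$. Comparison with the nearest grid energy below $E$, through the resolvent identity, gives $|G_{\Gamma_i}(i,l;E)|\le4\alpha$ for $|l-i|=L$. The eigenvalue equation then yields

$$|\psi_i|\le4\alpha\sum|\psi_{l'}|,$$

where the sum is over bonds $(l,l')$ leaving $\Gamma_i$. In an orthonormal eigenbasis, $\sum_\psi|\psi_{l'}\psi_j|\le1$. Treating the other box in the same way, we get $Q(i,j)\le CL^{d-1}\alpha\le e^{-c|i-j|/\ell}$. This proves (6) and completes Theorem 1.

### Spin Polarons: the Action of the Carriers on the Spins

Assume the hypotheses of Theorem 2, with $T$ small and $R=\beta^2$. For $\mu>0$ the weight $e^{\Phi_\Lambda}$ strongly favors the aligned regions that the frozen argument needs to be rare. I show that the entropy cost of these regions still wins when $\mu\le(1-\delta)\mu_c$.

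**Lemma 3.** *If $X$ is finite and $Y$ is the set of sites within $2R$ of $X$, then*

$$0\le\Phi_\Lambda-\Phi_{\Lambda\setminus X}\le\Phi_Y+|X|e^{-c\beta}.\tag{17}$$

*Proof.* As $F$ is positive and decreasing, eigenvalue interlacing shows that $\Phi_\Gamma$ increases with $\Gamma$. This gives the first inequality.

The function $F$ is analytic and $O(\beta)$ within distance $\pi/2\beta$ of $[0,4d]$. By Bernstein's theorem on Chebyshev approximation, polynomials of degree $y$ approximate it on $[0,4d]$ to within $C\beta^2e^{-cy/\beta}$. Hence, if $\Gamma$ and $\Gamma'$ coincide within distance $y$ of one of their sites $l$,

$$|F(K_\Gamma)_{ll}-F(K_{\Gamma'})_{ll}|\le C\beta^2e^{-cy/\beta}.\tag{18}$$

Write $\Phi_\Lambda-\Phi_{\Lambda\setminus X}$ as a sum of diagonal entries. Sites farther than $R$ from $X$ contribute at most $|X|e^{-c\beta}$ in total. At the other sites drop the negative term, and replace $F(K_\Lambda)_{ll}$ by $F(K_{\Lambda\cap Y})_{ll}$, with an error of the same form. Finally, $\Phi_{\Lambda\cap Y}\le\Phi_Y$. ∎

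Introduce a second tiling, by *cells* of side $n_1=\lfloor(\theta^3/\lambda_1)^{1/2}\rfloor$, where $\lambda_1=2\mu_c/\theta^2$. Their volume $V_1$ satisfies $hV_1\asymp A$. In three dimensions $V_1\asymp(Th)^{-3/5}$, which is Varma's polaron volume with $h$ as the entropy per spin.

Call a cell $D$ a *trap* if $\lambda(D)\le\lambda_1$. By (7), $(1+b)\mu_c=e^{-(1+o(1))h}$ as $T\to0$. So (10) bounds the frozen probability of a trap by $e^{-(1-4\theta)hV_1}$.

**Lemma 4.** *Let $Y$ be finite, and let $U$ be the set of its sites that lie in traps. Then*

$$\Phi_Y\le(1-\delta/4)\,h\,|U|+|Y|e^{-\delta A/2}.\tag{19}$$

*Proof.* The argument adapts that of Li and Yau.$^{16}$ With $\mu'=(1-\delta/2)\mu_c$ we have $F(E)\le\beta(\mu'-E)_++e^{-\delta A/2}$.

Take the orthonormal eigenfunctions $\psi$ of $K_Y$ with energies $E_\psi<\mu'$, and let $u=\psi z$. Put $\mathcal N(k)=\sum_\psi|\hat u(k)|^2$. Let $N_{\rm out}$ be the total weight of these eigenfunctions outside $U$. Below, $\int$ is the normalized integral over the Brillouin zone, and $\omega(k)=\sum_{a=1}^d(2-2\cos k_a)$.

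Equation (2) gives $\sum E_\psi=\int\omega\mathcal N$. Dropping the bonds between cells gives $\sum E_\psi\ge\lambda_1N_{\rm out}$. Splitting each $u$ into its parts on and off $U$,

$$\mathcal N\le(1+\theta)\mathcal N_U+(1+1/\theta)\mathcal N_{\rm out},\qquad\int\mathcal N_{\rm out}=N_{\rm out}.$$

Bessel's inequality, applied to each spinor component, gives $\mathcal N_U(k)\le\sum_{l\in U}|z_l|^2=|U|$. Therefore

$$\begin{aligned}\sum_\psi(\mu'-E_\psi)&\le\int\big[\mu'-(1-\theta)\omega\big]\mathcal N-\theta\lambda_1N_{\rm out}\\&\le(1+\theta)|U|\int\big[\mu'-(1-\theta)\omega\big]_++\big[(1+1/\theta)\mu'-\theta\lambda_1\big]N_{\rm out}.\end{aligned}$$

The last bracket is negative. By (7), the last integral equals $(1+o(1))(1-\theta)^{-d/2}(1-\delta/2)^{1+d/2}\,Th$. Since $\theta\le\delta/64$, (19) follows. ∎

These lemmas allow spins to be averaged in the thermal distribution. Suppose an event $\mathcal A$ and a finite set $X$ satisfy $1_{\mathcal A}\,e^{\Phi_\Lambda-\Phi_{\Lambda\setminus X}}\le W$, where $W$ depends only on the spins in $X$. Let $g=1$, or let $g=|G_\Gamma(l,j;\zeta)|^s$ with $\zeta$ independent of those spins. With $1/q+1/q'=1$,

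$$Z\langle1_{\mathcal A}g\rangle\le\big\langle e^{\Phi_{\Lambda\setminus X}}Wg\big\rangle_0\le\|W\|_{q'}e^{C_0s|X|}\big\langle e^{\Phi_{\Lambda\setminus X}}g\big\rangle_0\le\|W\|_{q'}e^{C_0s|X|}Z\langle g\rangle.\tag{20}$$

The middle step uses Hölder's inequality and Lemma 2, with the spins outside $X$ fixed. The last step uses $\Phi_{\Lambda\setminus X}\le\Phi_\Lambda$.

Say that two cells are *linked* if their distance is at most $2R$. There are at most $(CR^d)^N$ connected families of $N$ cells containing a given cell. Under the frozen distribution, clusters of linked traps are thus finite almost surely. The same holds under (3), which has a density with respect to it.

For any family $\mathcal X$ of $N$ cells, let $\mathcal A_{\mathcal X}$ be the event that they are all traps and that no other trap is linked to them. Let $X$ be their union. On this event Lemmas 3 and 4 give

$$\Phi_\Lambda-\Phi_{\Lambda\setminus X}\le N\big[(1-\delta/4)hV_1+1\big].$$

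Take for $W$ the exponential of this bound, times the indicator that the $N$ cells are traps. Since $(1-4\theta)(1-1/q)\ge1-\delta/8$, we get $\|W\|_{q'}\le\exp[-N(\delta hV_1/8-1)]$. The factor $e^{C_0sNV_1}$ in (20) is harmless because $h$ is large. Hence

$$\langle1_{\mathcal A_{\mathcal X}}g\rangle\le e^{-cAN}\langle g\rangle.\tag{21}$$

Now I prove (∗) for thermal spins. Let $D$ be the block containing $l$. There are two cases.

In the first case no trap lies within $2R$ of $D$. Lemmas 3 and 4 give $\Phi_\Lambda-\Phi_{\Lambda\setminus D}\le1$. Use (20) with $X=D$ and $W=3\chi_l$. The contribution to $\langle\chi_lg_l\rangle$ is at most $3e^{-c_1n^d/4}\langle g_l\rangle$.

In the second case $\mathcal A_{\mathcal X}$ occurs for a connected family with a cell within $2R$ of $D$. There are at most $(CR^d)^{N+1}$ such families with $N$ cells, and each lies within $6NR$ of $l$.

- Families with $N<L/6R$ do not meet $\Omega$. By (21) they contribute at most $e^{-cA}\langle g_l\rangle$ in total. If $\zeta$ is constant, this applies to all families.
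- For larger families use $g_l\le\eta^{-s}$, and (21) with $g=1$. They contribute at most $\eta^{-s}e^{-L/R}$.

Thus (15) holds with $\varepsilon_0=3e^{-c_1n^d/4}+e^{-cA}$. Since $\ell^2\le C\beta^\gamma$, the product $\varepsilon_0\ell^d$ is small enough at low $T$. This proves (∗), and with it (5) and (6) for thermal spins.

One more consequence of (21) is needed: *any $N$ given cells are all traps with thermal probability at most $e^{-cAN}$.* Indeed, the union of their clusters is a family $\mathcal X$ of at least $N$ cells for which $\mathcal A_{\mathcal X}$ occurs. Each of its components contains one of the given cells. The sum of (21) over such families is at most $e^{-cAN/2}\big[\sum_{k\ge0}(CR^de^{-cA/2})^k\big]^N$.

### Resistivity

Let $f$ be the Fermi function, so that $x=\langle{\rm tr}f(K_\Lambda)\rangle/|\Lambda|$. For $E\ge0$ we have $f\le F\le(2+\beta\mu_+)f$. Lemma 4 with $Y=\Lambda$, and the bound just proved, give $x\le e^{-cA}$. Jensen's inequality gives $\langle\Phi_\Lambda\rangle\ge\ln Z$, so

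$$x\ge\frac{\ln Z}{(2+\beta\mu_+)|\Lambda|}.$$

To bound $Z$, note that $|z_i^\dagger z_j-1|\le2y$ when $\tau_i,\tau_j\le y$. If all $\tau_l\le y$ in a region, $K$ there differs in norm from the ferromagnetic Hamiltonian by at most $4dy$.

Place $c|\Lambda|/V_1$ mutually nonadjacent cubes of side $n_1$ in $\Lambda$. By interlacing, $\Phi_\Lambda$ is at least the sum of their contributions, and these are independent in the frozen distribution. In one cube all $\tau_l\le\mu_c$ with frozen probability at least $(c\mu_c)^{V_1}\ge e^{-CA}$. The lowest level is then at most $C\mu_c$. Hence

$$\ln Z\ge\frac{c|\Lambda|}{V_1}\ln\big(1+e^{\beta\mu-CA}\big),$$

and so $x\ge e^{\beta\mu-CA}$.

The number of carriers per site above $\Delta$ is at most $e^{-\beta(\Delta-\mu)}\le xe^{CA-\beta\Delta}$. Since $A=o(\beta\Delta)$, the stated bound on their fraction follows.

Let $\hat r$ be the first coordinate and $\hat v=\mathrm i[K_\Lambda,\hat r]$. In units $e=\hbar=1$ the Kubo conductivity is

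$$\sigma(\eta)=\frac2{|\Lambda|}\Big\langle\sum_{E<E'}{\rm tr}(\Pi_E\hat v\Pi_{E'}\hat v)\,\frac{f(E)-f(E')}{E'-E}\,\frac\eta{(E-E')^2+\eta^2}\Big\rangle.\tag{22}$$

The difference quotient is at most $\beta f(E)$. Since ${\rm tr}\,\hat v^2\le2|\Lambda|$, the terms with $E>\Delta$ total at most $4\beta\eta^{-1}e^{-\beta(\Delta-\mu)}$. This is at most $x$ times the second term of (8).

For $E\le\Delta$ use

$${\rm tr}(\Pi_E\hat v\Pi_{E'}\hat v)=(E-E')^2\,{\rm tr}(\Pi_E\hat r\Pi_{E'}\hat r),\qquad 2\,{\rm tr}\big[\Pi_E\hat r(1-\Pi_E)\hat r\big]=\sum_{i,j}(\hat r_i-\hat r_j)^2|\Pi_E(i,j)|^2.$$

These terms are therefore bounded by

$$\frac{\beta\eta}{|\Lambda|}\Big\langle\sum_{E\le\Delta}f(E)\sum_{i,j}|i-j|^2|\Pi_E(i,j)|^2\Big\rangle.$$

Pairs with $|i-j|\le\beta^3$ give at most $\beta^7\eta x$. For the other pairs use $f\le e^{\beta\mu}$ and $\sum_{E\le\Delta}|\Pi_E(i,j)|^2\le Q(i,j)$. By (6) they give at most $\eta\beta^Ce^{\beta\mu-c\beta}$, which is below $\eta x$ because $A=o(\beta)$. This proves (8).

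The first term of (8) has the form of diffusion by one localized step per relaxation time, and vanishes as $\eta\to0$. The second describes activation out of the localized region. In particular, the Drude weight $\limsup_{\eta\to0}\eta\limsup_{\Lambda}\sigma(\eta)$ is at most $xe^{-(1-\delta)\beta\Delta}$. With units restored, (4) gives

$$\frac{\Delta}{k_BT}\ge\frac{c\,t}{k_BT+B},\qquad\frac\Delta{k_BT}\simeq(1-\delta)\frac{d\,t}B\quad(B\gg k_BT).\tag{23}$$

The field thus enters the exponent. For $B\gg k_BT$, within the allowed range of fields, the exponent no longer depends on temperature.

## III. Estimate of the Limits of the Insulating Phase

I first complete Theorem 2 by showing that the insulator is paramagnetic. With thermal probability at least $1-e^{-cA}$, no trap lies within $2R$ of a site $i$. On this event $\mathcal A$, Lemmas 3 and 4 give $\Phi_\Lambda-\Phi_{\Lambda\setminus\{i\}}\le e^{-cA}$. Averaging over $\mathbf S_i$ as in (20),

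$$\langle1_{\mathcal A}(1\pm S_i^z)\rangle\le\exp(e^{-cA})(1\pm m).$$

Hence $|\langle S_i^z\rangle-m|\le e^{-cA}$.

Now set $B=0$. For $l\in\Lambda$ and $k\ge1$, let $\mathcal B_{l,k}$ be the box of radius $kR$ about $l$, and put $F_{l,k}=F(K_{\Lambda\cap\mathcal B_{l,k}})_{ll}$. Define

$$J_{l,1}=F_{l,1},\qquad J_{l,k}=F_{l,k}-F_{l,k-1}+e^{-c\beta k}\quad(k\ge2).$$

Then $\Phi_\Lambda=\sum J_{l,k}$ up to a constant. By (18), $c$ can be chosen so that $0\le J_{l,k}\le2e^{-c\beta k}$ for $k\ge2$. By (19), $0\le J_{l,1}\le e^{-cA}$ unless $\mathcal B_{l,1}$ meets a trap. Each $J_{l,k}$ is invariant under a common rotation of the spins in its box.

Given the spins, declare the boxes open independently with probabilities $1-e^{-J_{l,k}}$, as in the Edwards–Sokal construction.$^{17}$ Given the open boxes, the spin weight is the product of $e^{J_{l,k}}-1$ over them. Different connected components can then be rotated independently. So for $i\ne j$, $|\langle\mathbf S_i\cdot\mathbf S_j\rangle|$ is at most the probability that a chain of overlapping open boxes joins $i$ to $j$.

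In a shortest such chain, boxes that are not consecutive are disjoint. A box that meets a cell contains one of its corners, so a cell meets at most $2^{d+1}$ boxes of the chain. If $N'$ specified boxes meet traps, at least $N'/2^{d+1}$ distinct traps are therefore involved. This has probability at most $(CR^d)^{N'}e^{-cAN'}$.

It follows that a given chain of this kind, with sizes $k_1,\dots,k_N$, is open with probability at most $\prod_ae^{-cAk_a}$. There are at most $\prod_a(Ck_aR)^{2d}$ chains with these sizes starting at $i$, and $2R\sum_ak_a\ge|i-j|$. Summing gives $|\langle\mathbf S_i\cdot\mathbf S_j\rangle|\le e^{-c|i-j|/R}$, which completes Theorem 2.

Next take $\mu=(1+\delta)\mu_c$. Restrict the average defining $Z$ to $\tau_l\le\theta\mu_c$ throughout $\Lambda$. By (9) this costs a factor $e^{-(1+o(1))h}$ per site. It shifts each ferromagnetic level by at most $4d\theta\mu_c\le\delta\mu_c/2$. Using $F(E)\ge\beta(\mu-E)_+$ and $\omega(k)\le k^2$,

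$$\liminf_\Lambda\frac{\ln Z}{|\Lambda|}\ge\big[(1+\delta/2)^{1+d/2}-1-o(1)\big]h\ge\frac{\delta h}2 .$$

Therefore $\liminf x\ge ch/A\asymp\mu_c^{d/2}$. Monotonicity in $\mu$ completes Theorem 3. Across $\mu_c$ the density rises from $e^{-cA}$ to a power of $T$, so the insulating behavior has been established through essentially the whole dilute phase.

The coefficient $d/2$ in (4) also marks a real threshold. Since $K_\Lambda+\Delta'\chi\ge\Delta'$, the number of levels below $\Delta$ is at most the number of sites in soft blocks. For frozen spins this is at most $e^{-c(1-m)^{-d/2}}$ per site.

Now let $m\to1$ and take a cube of side $C(1-m)^{-1/2}$, with $C$ large. Use its ferromagnetic ground state as a trial function. For $i\ne j$,

$$\langle z_i^\dagger z_j\rangle_0=\langle\sqrt{1-\tau}\rangle_0^2=1-\tfrac12(1-m)+O\big((1-m)^2\big).$$

The mean trial energy is thus at most $(1+\delta/2)\frac d2(1-m^2)$. By Markov's inequality, the cube has a level below $(1+\delta)\frac d2(1-m^2)$ with probability at least $\delta/3$. Packing nonadjacent cubes gives at least $c(1-m)^{d/2}$ such levels per site.

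So in a strong field the localized region of Theorem 1 asymptotically exhausts the band tail. For a weak random potential, results of this type are due to Klopp and to Elgart.$^{18}$

Finally, $\ell$ is the correct length scale. By (11), translating the modulus of a normalized state of energy at most $\Delta$ by $y$ sites along an axis changes it in norm by at most $y/\ell$. No such state can be concentrated in a region much smaller than $\ell$, while (6) gives decay on the scale $\ell\asymp(1-m^2)^{-1/2}$.

## IV. Concluding Remarks

Spin disorder alone makes the dilute double-exchange paramagnet an insulator, even when the carriers are allowed to polarize the spins. The polarons have energies of order $T^{2/5}$ in three dimensions, up to logarithms, whereas the localized region has a width of order $t(1-m^2)$. This separation of scales is what makes the transport bound activated. The length $\ell\asymp(1-m^2)^{-1/2}$ extends the weak-field picture of Ref. 4 to nearly saturated magnetization.

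The results have definite limits.

- The doping in the dilute phase is exponentially small in $A$. Nothing here supports localization by spin disorder at $x\approx0.3$, and I make no claim about the law $T_c\propto x(1-x)$.
- I do not prove that the states above $\Delta$ are extended. Equation (8) is therefore only an upper bound, and it does not bound the contribution of the exponentially few activated carriers to $\sigma$ in the strict limit $\eta\to0$.
- The constant $\kappa$ is not optimized, so the coefficient of the weak-field magnetoresistance is not determined.
- Coulomb interactions, phonons and quantum fluctuations of the core spins are omitted.
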